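\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\#\operatorname{cyc}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}

\title{Large Powers of Ginibre and I.I.D.\ Matrices:\\
Gaussian, Stable and Gumbel Limit Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gain of a linear recurrence over $k$ steps is measured by
$Z_{k,n}=n^{-1}\|W^k\|_F^2$. For a complex Ginibre matrix $W$, Seleznova and
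D\"ornemann estimated the excess moments of $Z_{k,n}$ up to constant factors
and asked for its distribution when $k$ grows with $n$. We answer this question
for every sequence $k=k(n)$. If $\sqrt{n\log n}/k\to\alpha\in[0,\infty]$, the
fluctuations are Gaussian for $\alpha\ge2$ and $\alpha$-stable for
$0<\alpha<2$, while $\log Z_{k,n}$ has Gumbel fluctuations for $\alpha=0$.
Moreover, $Z_{k,n}/\E Z_{k,n}-\Phi(\sqrt{\log n}-k/\sqrt n)\to0$ in
probability, so self-averaging persists well after the relative variance has
diverged. We also find the exact limits of the excess moments in their critical
windows. The limit laws extend to complex i.i.d.\ entries when
$k\ge c\sqrt{n\log n}$, and to all $k\ge n^c$ if the third moments vanish.
\end{abstract}

\section{Introduction}
A linear recurrent system $h_{j+1}=Wh_j$ applies the same matrix at every step.
After $k$ steps, an isotropic input has been amplified in mean square by
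\[
Z=Z_{k,n}:=\frac1n\|W^k\|_F^2 .
\]
We take $W=X/\sqrt n$, where $X$ is an $n\times n$ matrix with i.i.d.\ entries.
Unless we say otherwise, these are standard complex Gaussians. Throughout,
$M=k+1$, $t=k/\sqrt n$ and $\mu=\E Z$.

\subsection{Earlier Work on Growing Powers}
\noindent\textbf{Fixed powers.} For fixed $k$, the variable $Z$ tends to one
and has Gaussian fluctuations; see Dubach and Peled~\cite{DP}.

\noindent\textbf{Very large powers.} For fixed $n$, the growth of $Z$ in $k$ is
set by the spectral radius. The latter has Gumbel fluctuations as $n\to\infty$.
This is due to Rider~\cite{Rider} for Gaussian entries and to Cipolloni,
Erd\H os and Xu~\cite{CEX} for complex i.i.d.\ entries.

\noindent\textbf{Joint limits.} After a lower bound in~\cite{Bar},
Seleznova~\cite{S} computed $\mu$ exactly. In particular, $\mu\asymp1$ for
bounded $t$, $\mu\to1$ for $t\to0$, and
\begin{equation}\label{mean}
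\mu\sim t^{-2}e^{t^2/2}\qquad\text{for }\sqrt n\ll k\ll n^{2/3}.
\end{equation}
The closest work to ours is that of Seleznova and D\"ornemann~\cite{SD}. They
compared the moments of $Z$ with those of $|\tr W^M|^2/M$. For each integer
$p\ge2$, they showed that the excess moment $R^{(p)}=\E Z^p/\mu^p-1$ passes
from $0$ to $\infty$ in the window
\begin{equation}\label{window}
t^2=\tfrac1p(\log n-\log\log n)+s+o(1),\qquad s\in\mathbb R.
\end{equation}
Their upper and lower bounds on $R^{(p)}$ differ by a factor $p^p/p!$. They
pose the distribution of $Z$ as their central question. Their results give no
limit law for the fluctuations, and do not decide whether $Z$ concentrates once
$R^{(2)}$ stops tending to zero.

\subsection{A Samplewise Bridge}
We replace the comparison of moments by a comparison of random variables. For
$k\gg\sqrt n$, up to a deterministic shift and an error smaller than its
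fluctuations, $Z$ equals
\begin{equation}\label{Ldef}
L:=\frac1{\sqrt n\,\min(2t,x_n)}\sum_{j=1}^n|\lambda_j|^{2k},
\qquad x_n:=\sqrt{\log n-2\log\log n-\log2\pi},
\end{equation}
where the $\lambda_j$ are the eigenvalues of $W$. Nonnormality thus enters the
fluctuations only through one explicit prefactor.

\subsection{Three Phases}
By Kostlan's theorem~\cite{Kostlan}, $L$ is distributed as a sum of independent
variables. It resembles the partition function of a random energy model with
$\sqrt n$ states at inverse temperature $t$. Accordingly, $Z$ inherits the
phase diagram known for such sums~\cite{BKL,BBM}. Gaussian fluctuations end at
$k\sim\frac12\sqrt{n\log n}$, and self-averaging ends at $k\sim\sqrt{n\log n}$.
In the window where the relative variance becomes of order one, $Z/\mu$ still
tends to one in probability, and its fluctuations are $\sqrt2$-stable.

\subsection{Outline and Notation}
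Section~\ref{s:main} states the results, Section~\ref{s:over} describes the
proofs, and Section~\ref{s:disc} lists what remains open. The proofs occupy
Sections~\ref{s:small}--\ref{s:univ}.

\noindent\textbf{Notation.} The standard normal density and distribution
function are $\varphi$ and $\Phi$. Eigenvalues are ordered by increasing
modulus. The \emph{height} of $z\in\mathbb C$ is $x(z)=\sqrt n\log|z|^2$, so
that $|z|^{2k}=e^{tx(z)}$. Norms of matrices and tensors are Frobenius norms.
Limits are taken as $n\to\infty$ along arbitrary admissible sequences of
parameters, so they are uniform in those parameters. Constants $c,C>0$ do not
depend on $n$ or $k$.

\section{Main Results}\label{s:main}

\subsection{Exact Asymptotics of the Excess Moments}
Let
\[
A_l=\E\sum_j|\lambda_j|^{2l}=\frac n{l+1}\prod_{j=1}^l\Big(1+\frac jn\Big),
\qquad \theta_q=\frac{A_{qM}}{(qM\mu)^q}.
\]

\begin{theorem}\label{t:mom}
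Fix an integer $p\ge2$.
\begin{enumerate}
\item If $k=O(\sqrt n)$, then $R^{(p)}\sim\binom p2R^{(2)}\asymp k^3/n^2$. If
$k=o(\sqrt n)$, then $R^{(2)}\sim k(k+1)(2k+1)/(6n^2)$.
\item If $k\gg\sqrt n$, with no upper restriction on $k$, then
$R^{(2)}\sim\theta_2$, and $R^{(p)}\sim\binom p2\theta_2+\theta_p$ for $p\ge3$.
\item In the window \eqref{window},
$R^{(p)}\to p^{-(3p+1)/2}\exp\big(p(p-1)s/2\big)$.
\end{enumerate}
\end{theorem}
Part 3 shows that the lower bound of \cite{SD} is attained in every critical
window.

\subsection{Limit Laws}
Set
\[
\alpha_n=\frac{x_n}t,\qquad b_n=\frac{e^{tx_n}}{\sqrt n\,x_n},\qquad
\sigma_n^2=\Var(Z)\,\Phi(x_n-2t).
\]
Let $Z^{[y]}$ be $n^{-1}$ times the squared norm of $W^k$ restricted to the
span of the eigenvectors whose eigenvalues have height at most $y$. For
$0<\alpha<2$, define a centering $a_n$ and a stable variable $S_\alpha$ by
\[
\log\E e^{i\xi S_\alpha}=\int_0^\infty
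\big(e^{i\xi w}-1-i\xi w\chi_\alpha(w)\big)\frac{\alpha\,dw}{w^{1+\alpha}},
\qquad
(a_n,\chi_\alpha)=\begin{cases}
(\mu,\ 1),&\alpha>1,\\
(\E Z^{[x_n]},\ \mathbf 1_{w\le1}),&\alpha=1,\\
(0,\ 0),&\alpha<1.\end{cases}
\]

\begin{theorem}\label{t:law}
Let $k=k(n)\ge1$ satisfy $\alpha_n\to\alpha\in[0,\infty]$.
\begin{enumerate}
\item If $\alpha\ge2$, then $(Z-\mu)/\sigma_n\Rightarrow\mathcal N(0,1)$. If
also $t\to\infty$, then
\[
\sigma_n^2\sim\frac{e^{2t^2}}{8t^3\sqrt n}\,\Phi(x_n-2t),\qquad
Z-\mu=L-\E L+o_\Prob(\sigma_n).
\]
\item If $0<\alpha<2$, then $(Z-a_n)/b_n\Rightarrow S_\alpha$, and
$Z=L+d_n+o_\Prob(b_n)$ for deterministic $d_n$. For $\alpha<1$ one can take
$d_n=0$.
\item If $\alpha=0$, then $Z=(1+o_\Prob(1))\,|\lambda_n|^{2k}/\sqrt{n\log n}$,
and
\[
\Prob\big(\alpha_n\log(Z/b_n)\le v\big)\longrightarrow\exp(-e^{-v}),
\qquad v\in\mathbb R.
\]
\end{enumerate}
\end{theorem}
Every sequence $k(n)$ is covered after passing to subsequences.

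\begin{corollary}\label{c:lln}
For every sequence $k(n)$,
\[
\frac Z\mu-\Phi\Big(\sqrt{\log n}-\frac k{\sqrt n}\Big)\longrightarrow0
\quad\text{in probability}.
\]
Thus $Z/\mu\to1$ in probability if and only if
$k/\sqrt n-\sqrt{\log n}\to-\infty$.
\end{corollary}

\subsection{Universality}
\begin{theorem}\label{t:univ}
Let the entries of $X$ be i.i.d.\ copies of a fixed complex variable $x$ with
all moments finite, $\E x=\E x^2=0$ and $\E|x|^2=1$. Keep the Ginibre values of
$\mu,\sigma_n,a_n,b_n$, and fix any $c>0$.
\begin{enumerate}
\item The Gaussian, stable and Gumbel limits of Theorem~\ref{t:law} hold for
$k\ge c\sqrt{n\log n}$.
\item If $\E x^3=\E x^2\bar x=0$, they hold for $k\ge n^c$.
\item Corollary~\ref{c:lln} holds for $k\ge n^c$, whatever the third moments.
\end{enumerate}
\end{theorem}

\section{Overview of the Proofs}\label{s:over}

\subsection{Small Powers}
The permutation formulas of \cite{SD} compare cumulants as well as moments. For
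$k=O(\sqrt n)$, this gives the central limit theorem.

\subsection{Large Powers}
For larger powers, moments are eventually carried by eigenvalues that a typical
matrix does not have, so we truncate the spectrum. Following Chalker and
Mehlig~\cite{CM} and Bourgade and Dubach~\cite{BD}, we integrate out the
off-diagonal part of the Schur form. The conditional mean of $Z^{[y]}$ is then
a sum of \emph{nonnegative} terms indexed by subsets of the spectrum.
Determinant inequalities bound its moments by Poisson integrals, which are
explicit. The main contribution comes from subsets that share exactly one
eigenvalue, and this produces the linear statistic $L$.

\subsection{Non-Gaussian Entries}
We use Lindeberg replacement with a smooth cutoff, as in Tao and Vu~\cite{TV},
along the interpolation of Knowles and Yin~\cite{KY}. The cutoff is built from
a family of polynomials that controls its own derivatives. A priori estimates
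are therefore needed only for Gaussian entries. Cutoffs built from derivatives,
and the use of Gaussian rotations to bound them, come from work on polynomial
threshold functions~\cite{Kane,KM,OST}.

\section{Discussion and Future Work}\label{s:disc}
Some growth of $k$ is necessary in Theorem~\ref{t:univ}, since
$\Var Z_{1,n}=n^{-2}\Var|x|^2$. We expect $k\to\infty$ to suffice, with no
condition on third moments, but we do not prove this. For $k\asymp\sqrt n$, we
reduce all excess moments to the variance but determine the variance only up to
constants. Real matrices are not treated, because our estimates use the
determinantal structure of the complex ensemble.

\section{Proofs for Small Powers}\label{s:small}
We use two results of \cite{SD}. Let $\tau$ be a permutation of $pM$ points
with cycles $I_1,\dots,I_p$ of length $M$. For $\pi$ conjugate to $\tau$, with
cycles $C_1,\dots,C_p$, let $w(\pi)$ be the permanent of
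$(|I_i\cap C_j|/M)_{ij}$. By \cite[Lemmas 6.1--6.3 and their proofs]{SD},
$p!/p^p\le w(\pi)\le1$ and
\begin{equation}\label{perm}
\E Z^p=\sum_\pi w(\pi)\,n^{\cyc(\tau^{-1}\pi)-pM},\qquad
\E|\tr W^M|^{2p}=p!M^p\sum_\pi n^{\cyc(\tau^{-1}\pi)-pM}.
\end{equation}
Let $K_p$ be the joint cumulant of $p$ copies of $\tr W^M$ and $p$ copies of
its conjugate. By \cite[Theorem 7.1]{SD}, for $p\ge2$,
\begin{equation}\label{radial}
|K_p|\le C_pA_{pM}\ \text{ for all }n,M,\qquad
K_p\sim A_{pM}\ \text{ if }t\to\infty.
\end{equation}

\begin{lemma}[Cumulant bridge]\label{l:cum}
The cumulants $\kappa_p$ of $Z$ satisfy
\[
\frac{K_p}{(pM)^p}\le\kappa_p\le\frac{K_p}{p!M^p},\qquad
\kappa_p=\sum_{g\ge0}a_{p,g}(k)\,n^{2-2p-2g},
\]
where $a_{p,g}(k)\ge0$ does not depend on $n$, and
$a_{2,0}(k)=\sum_{j\le k}j^2$.
\end{lemma}
\begin{proof}
The summands in \eqref{perm} factor over the orbits of the group generated by
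$\tau$ and $\pi$. Take logarithms of the exponential generating functions. This
shows that $\kappa_p$ and $K_p/(p!M^p)$ are the sums, with and without $w$,
restricted to those $\pi$ for which the group is transitive. The inequalities
follow. For transitive $\pi$, Euler's formula gives
$2p+\cyc(\tau^{-1}\pi)=pM+2-2g$ with an integer $g\ge0$.

If $p=2$ and $g=0$, then $\pi$ and $\tau$ differ at no more than four points.
So $\pi$ arises by exchanging an arc of $I_1$ with an arc of $I_2$ of the same
length $j\in[1,k]$. Each such exchange has $g=0$ and $w=(j^2+(M-j)^2)/M^2$.
There are $M^2$ choices for each $j$, and complementary arcs give the same
$\pi$. Hence $a_{2,0}=\frac12\sum_{j\le k}(j^2+(M-j)^2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:mom} and~\ref{t:law} for $k=O(\sqrt n)$]
If $n\asymp M^2$, then \eqref{radial} gives $\kappa_p\le CM^{1-p}$. Taking
$n=M^2$ yields $\sum_ga_{p,g}M^{-4g}\le CM^{3p-3}$, which controls all larger
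$n$ by positivity. Thus
\[
\kappa_p\le C(k^3/n^2)^{p-1},\qquad \kappa_2=(1+O(t^4))\,a_{2,0}/n^2,
\qquad \kappa_2\ge a_{2,0}/n^2 .
\]
So $\kappa_p/\kappa_2^{p/2}\to0$ for $p\ge3$, which proves the central limit
theorem. Part 1 of Theorem~\ref{t:mom} follows from
\begin{equation}\label{mc}
R^{(p)}=\sum_{\mathcal P}\prod_{B\in\mathcal P}\kappa_{|B|}/\mu^{|B|},
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$ other than the
partition into singletons.
\end{proof}

\section{Proofs of the Moment Estimates}\label{s:mom}

\subsection{Expansion over Subsets of the Spectrum}
We recall three classical facts \cite{HKPV,Kostlan}.
\begin{itemize}
\item The set $\{n|\lambda_j|^2\}$ is distributed as
$\{\Gamma_1,\dots,\Gamma_n\}$, with independent
$\Gamma_j\sim\mathrm{Gamma}(j)$.
\item The correlation functions are $\rho(S)=\det(K(z,w))_{z,w\in S}$, where
$K$ is the projection onto the span of $z^je^{-n|z|^2/2}$, $0\le j<n$. In
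particular, $\rho(z)=\frac n\pi\Prob(\Gamma_n>n|z|^2)$.
\item $W$ is unitarily equivalent to an upper triangular matrix $T$ whose
entries above the diagonal are i.i.d.\ $\mathcal N_{\mathbb C}(0,1/n)$ and
independent of the diagonal. By conditioning on the order, we may take
$T_{jj}=\lambda_j$.
\end{itemize}

Fix a level $y\le\infty$. In this section, all sums over eigenvalues and all
integrals are restricted to height at most $y$. The corresponding upper left
block of $T$ computes $Z^{[y]}$. Put $H=\sqrt n\log(\Gamma_n/n)$ and define
\[
\omega_l=\E\,e^{l\min(H,y)/\sqrt n},\qquad
\sum_{j\ge0}\beta_j\zeta^j=\exp\sum_{l\ge1}\frac{\omega_l}l\zeta^l .
\]
The coefficient $\beta_j$ is the average, over permutations of $j$ points, of
the product of $\omega_l$ over the cycle lengths $l$. Integration by parts and
Jensen's inequality give, respectively,
\begin{equation}\label{omega}
\int|z|^{2l-2}\rho(z)=\frac{n\omega_l}l,\qquad
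\omega_1^j\le\beta_j\le\omega_j.
\end{equation}

Let $h_l$ be the complete symmetric polynomial of degree $l$, with $h_l=0$ for
$l<0$. Identify a nonempty set $S$ of eigenvalues with the increasing path
through its indices. Let $T_S$ be the product of the entries of $T$ along its
edges. Then $(T^k)_{ab}=\sum_ST_Sh_{M-|S|}(S)$, summed over paths from $a$ to
$b$. Hence
\begin{equation}\label{sub}
\E[Z^{[y]}\mid\lambda]=\sum_Su(S),\qquad
u(S):=n^{-|S|}|h_{M-|S|}(S)|^2\ge0.
\end{equation}
By orthogonality of monomials and \eqref{omega}, for a finite set $A$,
\begin{equation}\label{U}
U(A):=\sum_{b\ge0}\frac1{b!}\int u(A\cup\{z_1,\dots,z_b\})\prod_i\rho(z_i)
=n^{-|A|}\sum_j\beta_j\,|h_{M-|A|-j}(A)|^2.
\end{equation}
Hadamard's inequality $\rho(S)\le\prod_{z\in S}\rho(z)$ gives
$\E Z^{[y]}\le U(\emptyset)=\beta_M$.

In a tuple $\mathbf S=(S_1,\dots,S_p)$, let $r_z$ be the number of sets
containing $z$, and call $z$ \emph{shared} if $r_z\ge2$. The \emph{clusters} of
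$\mathbf S$ are the components of its intersection graph.

\begin{lemma}\label{l:wick}
We have $\E[(Z^{[y]})^p\mid\lambda]\le\sum_{\mathbf S}\mathcal N(\mathbf S)
\prod_iu(S_i)$, where $\mathcal N$ is multiplicative over clusters,
$\mathcal N\le\prod_zr_z!$, and $\mathcal N=1$ for a cluster with at most one
shared point.
\end{lemma}
\begin{proof}
For fixed endpoints, write
$\prod_i(T^k)_{a_ib_i}=\sum_{\mathbf S}T_{\mathbf S}h_{\mathbf S}$. The
covariances $\E T_{\mathbf S}\overline{T_{\mathbf S'}}$ are nonnegative. So the
conditional second moment of this sum is at most
\[
\sum_{\mathbf S}|h_{\mathbf S}|^2\sum_{\mathbf S'}
\E T_{\mathbf S}\overline{T_{\mathbf S'}}.
\]
By Wick's formula, the inner sum is $n^{p-\sum|S_i|}\mathcal N(\mathbf S)$.
Here $\mathcal N$ counts the ways to reassemble the labelled edges of
$\mathbf S$ into paths from $a_i$ to $b_i$. A reassembly is determined by
matching, at each $z$, the $r_z$ incoming edges or path starts with the $r_z$
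outgoing edges or path ends. If a cluster has only one shared point, the
endpoints force this matching.
\end{proof}

\subsection{Estimates on the Weights}
The variable $H$ has the log-concave density
$c_n\exp(-n(e^{x/\sqrt n}-1-x/\sqrt n))$. This equals
$(1+O(n^{-1/3}))\varphi(x)$ for $|x|\le\log^4n$, and is at most
$e^{-|x|(\log^4n)/3}$ elsewhere. So for $y\ge1$ and
$\tau=l/\sqrt n\le\log^3n$,
\begin{equation}\label{gauss}
\omega_l\sim e^{\tau^2/2}\Phi(y-\tau)+e^{\tau y}\Phi(-y).
\end{equation}

Fix an integer $q\ge1$, and put $N=qM$ and $\nu=\omega_N^{1/N}$. For the rest
of this section, $t\to\infty$ and we are in one of two settings:
\begin{itemize}
\item[(a)] $y=\infty$. Put $\eta=N/(n+N)$ and $\Delta_l=e^{-c\eta l}$.
\item[(b)] $|y-x_n|\le1$ and $t\le3\log^2n$. Put $\eta=\min(qt,x_n)/\sqrt n$
and $\Delta_l=\max(e^{-c\eta l},n^{-c})$.
\end{itemize}
In both settings $n\eta^2\to\infty$ and $N\eta\to\infty$. Moreover, for fixed
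$a\ge0$,
\begin{equation}\label{Delta}
\Delta_l\Delta_{l'}\le\Delta_{l+l'},\qquad
\sum_{l=0}^N(l+1)^a\Delta_l^{1/2}\le C\eta^{-a-1},\qquad
N\eta\,\Delta_M^{1/2}\to0.
\end{equation}

\begin{lemma}\label{l:weights}
For a sufficiently small $c=c(q)$ and large $n$, the following hold.
\begin{enumerate}
\item $\nu\ge1$ and $\nu(1-\eta)\asymp1$. Also $\omega_l\le\nu^l$ for $l\le N$,
and $\omega_l\le\nu^l\Delta_l$ for $l\le N-M/2$.
\item If $j=O(1/\eta)$, then $\beta_j\to1$ and
$\omega_{N-j}\sim(1-\eta)^j\omega_N$.
\item For $q=1$, we have $\beta_M\sim\omega_M/(M\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound $\omega_l\le\nu^l$ is Jensen's inequality.

In (a), $\omega_l=\prod_{j<l}(1+j/n)$. The numbers $\log(1+j/n)$, $j<N$, have
increments at least $1/(n+N)$. Hence
$\log\nu-l^{-1}\log\omega_l\ge(N-l)/(2(n+N))$. Also
$1\ge(\nu(1-\eta))^N\ge N!/(N+1)^N\ge e^{-N}$. Part 2 follows from the product
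formula and \eqref{omega}, since $j^2/n\to0$.

In (b), let $\psi(\tau)=\log\E e^{\tau\min(H,y)}$. Up to the errors above, the
tilted law of $\min(H,y)$ is a mixture of $\mathcal N(\tau,1)$ conditioned to
lie below $y$ and an atom at $y$. For $\tau\le y$, the atom has mass
$O(e^{-(y-\tau)^2/2})$. Therefore
\[
\psi'(\tau)=\min(\tau,y)+O(1),\qquad0\le\tau\le\log^3n.
\]
With \eqref{omega}, this proves part 2, because $j=o(\sqrt n)$. Let
$\tau_*=N/\sqrt n$ and $\vartheta=\eta\sqrt n\to\infty$. Then
$\psi(\tau_*)/\tau_*\ge\vartheta/2-O(1)$, and $1\le\nu\to1$. The concave
function $D(\tau)=\tau\psi(\tau_*)/\tau_*-\psi(\tau)$ vanishes at $\tau_*$ and
satisfies $D(\tau)\ge\vartheta\tau/5$ for $\tau\le\vartheta/2$. By concavity,
$D(\tau)\ge\vartheta^2/(20q)$ for
$\vartheta/2\le\tau\le(1-\frac1{2q})\tau_*$. Either $\vartheta\sim\tau_*$ or
$\vartheta^2\sim\log n$, so part 1 follows.

For part 3, use $M\beta_M=\sum_{j<M}\beta_j\omega_{M-j}$. The $j$th term is at
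most $\omega_M\Delta_{\min(j,M-j)}$, so $\beta_M=o(\omega_M)$. Applied with
$j\in[M/2,M]$ in place of $M$, this gives $\beta_j=o(\omega_j)$. So the terms
with $j\ge M/2$ sum to $o(\omega_M/\eta)$. By parts 1 and 2, the others sum to
$(1+o(1))\omega_M/\eta$.
\end{proof}

\subsection{One Shared Point Dominates}
Let $q\ge2$ and $f(z)=|z|^{2k}/(n\eta)$. By \eqref{omega} and
Lemma~\ref{l:weights},
\begin{equation}\label{V}
V_q:=\int f^q\rho=\frac{n\,\omega_{N-q+1}}{(n\eta)^q(N-q+1)}
\asymp\frac{n^{1-q}\nu^{N-q+1}}{N\eta^q}.
\end{equation}

\begin{lemma}[Cluster estimate]\label{l:cluster}
Let $S_1,\dots,S_q\subset\{z_1,\dots,z_m\}$ form one cluster, with each $z_a$
in $r_a\ge2$ of the sets. Let $I=\int\prod_iU(S_i)\prod_a\rho(z_a)$. If $m=1$,
then $I\sim V_q$. If $m\ge2$, then $I\le C^m\,o(V_q)$, uniformly in $m$ and in
the sets.
\end{lemma}
\begin{proof}
Consider tables $E=(E_{ai})$ of nonnegative integers, indexed by the incidences
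$z_a\in S_i$. Put $l_a=1+\sum_iE_{ai}$ and $j_i=M-\sum_a(E_{ai}+1)$, and
require $j_i\ge0$. Expanding \eqref{U} in monomials gives
\begin{equation}\label{table}
I=\sum_E\mathfrak c(E)\prod_i\beta_{j_i}
\prod_a\frac{n^{1-r_a}\omega_{l_a}}{l_a},
\end{equation}
where $\mathfrak c(E)$ counts the tables with the same row and column sums as
$E$. Connectedness gives
\[
M\le\sum_al_a+\sum_ij_i=N-\sum_a(r_a-1)\le N-q+1.
\]
Take a spanning tree of the incidence graph, and let $d_a$ be the degree of
$z_a$ in it. Then $\sum_a(d_a-1)=q-1$. A table is determined by its margins and
its entries off the tree, so $\mathfrak c(E)\le\prod_al_a^{r_a-d_a}$. Given
$l_a$, there are at most $l_a^{r_a-1}$ choices for row $a$.

\emph{Case 1: some $l_a$, say $l_1$, exceeds $N-M/2$.} Then $r_1=q$, and all
other $l_a$ and all $j_i$ are below $M/2$. Choose a tree with $d_1=q$ and all
other $d_a=1$. The table is determined by the $j_i$ and the rows $a\ge2$. By
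Lemma~\ref{l:weights} and \eqref{Delta}, these terms total at most
\begin{equation}\label{case1}
Cm\,\frac{n^{1-q}\nu^{N-q+1}}N\Big(\sum_j\Delta_j\Big)^q
\prod_{a\ge2}\Big(n^{1-r_a}\sum_ll^{2r_a-3}\Delta_l\Big)
\le\frac{C^mV_q}{(n\eta^2)^{m-1}}.
\end{equation}

\emph{Case 2: all $l_a\le N-M/2$.} Now
$\prod_i\Delta_{j_i}\prod_a\Delta_{l_a}\le\Delta_M^{1/2}\prod_a
\Delta_{l_a}^{1/2}$. With any tree, these terms total at most
\begin{align*}
\nu^{N-q+1}\Delta_M^{1/2}\prod_a
\Big(n^{1-r_a}\sum_ll^{2r_a-d_a-2}\Delta_l^{1/2}\Big)
&\le C^m\nu^{N-q+1}\Delta_M^{1/2}\prod_a(n\eta^2)^{1-r_a}\eta^{d_a-1}\\
&\le C^mN\eta\,\Delta_M^{1/2}\,V_q.
\end{align*}
This proves the claim for $m\ge2$.

For $m=1$, we have $\mathfrak c=1$ and $l_1=N-q+1-\sum_ij_i$. Fix a large $J$.
By Lemma~\ref{l:weights}(2), the terms with all $j_i\le J/\eta$ total
$(1+O(e^{-J})+o(1))V_q$. By \eqref{case1} and Case 2, the rest total at most
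$(Ce^{-cJ}+o(1))V_q$.
\end{proof}

Take expectations in Lemma~\ref{l:wick}. Fischer's inequality
$\rho(S\cup S')\le\rho(S)\rho(S')$, for disjoint sets, separates the clusters.
In a cluster of $q\ge2$ sets, apply Hadamard's inequality and integrate out the
unshared points by \eqref{U}. With $m$ labelled shared points there are at most
$2^{qm}$ incidence patterns, each of weight at most $(q!)^m/m!$. For $m=1$ the
weight is one. Lemma~\ref{l:cluster} therefore gives
\begin{equation}\label{upper}
\E(Z^{[y]})^p-(\E Z^{[y]})^p\le(1+o(1))\sum_{\mathcal P}
\prod_{B\in\mathcal P}V_{|B|},\qquad V_1:=\E Z^{[y]},
\end{equation}
with $\mathcal P$ as in \eqref{mc}.

\begin{proof}[Proof of Theorem~\ref{t:mom}, parts 2 and 3]
In setting (a), $(1-\eta)/(n\eta)=1/N$, so $V_q\sim A_N/N^q=\mu^q\theta_q$.
Lemma~\ref{l:cum} and \eqref{radial} give $\kappa_q\ge(1-o(1))\mu^q\theta_q$.
Thus \eqref{mc} and \eqref{upper} yield
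$R^{(p)}\sim\sum_{\mathcal P}\prod_B\theta_{|B|}$, where singletons contribute
a factor one.

For $k\le n^{3/5}$, \eqref{mean} gives
\[
\theta_q\sim q^{-q-1}(t/\sqrt n)^{q-1}e^{q(q-1)t^2/2}.
\]
Hence $\theta_a\theta_b=o(\theta_{a+b-1})$ for $a,b\ge2$, and
$\theta_q^2=o(\theta_{q-1}\theta_{q+1})$ for $q\ge3$. Only the partitions with
a single nontrivial block, of size $2$ or $p$, survive. Substituting
\eqref{window} gives part 3.

For $k>n^{3/5}$, the bounds $\omega_M/M\le\mu\le\omega_M$ give
$\theta_q=(nM)^{O(1)}\omega_{qM}/\omega_M^q$. For $a,b\ge1$ with $a+b\le p$, we
have $\omega_{(a+b)M}\ge\omega_{aM}\omega_{bM}e^{M^2/(n+pM)}$. So $\theta_p$
dominates all other terms.
\end{proof}

\subsection{The Truncated Bridge}
Take $q=2$ in setting (b), and let $L^{[y]}=\sum_jf(\lambda_j)$ be the part of
$L$ at height at most $y$.

\begin{proposition}\label{p:bridge}
We have $\Var L^{[y]}\sim V_2$ and $\Var(Z^{[y]}-L^{[y]})=o(V_2)$.
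\end{proposition}
\begin{proof}
For a radial function $g$ vanishing above height $y$, write
$\langle g\rangle_j=\E g(\sqrt{\Gamma_j/n})$. Then
$\Var L^{[y]}=V_2-\sum_j\langle f\rangle_j^2$. Since $\Gamma_j$ is
stochastically smaller than $\Gamma_n$,
\begin{equation}\label{squares}
\sum_j\langle f\rangle_j^2\le\frac{\omega_k}{n\eta}\int f\rho
=\frac{\omega_k\omega_M}{n\eta^2M}\le C\Delta_MV_2=o(V_2).
\end{equation}
By \eqref{upper}, $\Var Z^{[y]}\le(1+o(1))V_2$. It remains to show that
$\Cov(Z^{[y]},L^{[y]})\ge(1-o(1))V_2$.

By the AM--GM inequality, the adjugate of a positive semidefinite matrix with
unit diagonal has operator norm at most $e<3$. Expanding the bordered
determinant therefore gives
\[
\rho(S)\rho(z)-\rho(S\cup\{z\})\le3\sum_{w\in S}|K(z,w)|^2
\prod_{v\in S\setminus\{w\}}\rho(v).
\]
Adding one point at a time, we obtain
\[
\prod_{v\in S}\rho(v)-\rho(S)\le3\sum_{\{z,w\}\subset S}|K(z,w)|^2
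\prod_{v\in S\setminus\{z,w\}}\rho(v).
\]
Expand the covariance by \eqref{sub} into terms $u(S)f(z)$. Use the first
inequality when $z\notin S$ and the second when $z\in S$. This gives
$\Cov(Z^{[y]},L^{[y]})\ge\int fU\rho-3(D_1+D_2+D_3)$, where
\begin{gather*}
D_1=\iint f(z)|K(z,w)|^2U(w),\qquad D_2=\iint f(z)|K(z,w)|^2U(z,w),\\
D_3=\iiint f(v)\rho(v)|K(z,w)|^2U(v,z,w).
\end{gather*}
By Lemma~\ref{l:weights}(2),
\[
\int fU\rho=\frac1{n\eta}\sum_{j\le k}\frac{\beta_j\omega_{N-1-j}}{N-1-j}
\ge(1-o(1))V_2.
\]
Next, $D_1=\sum_j\langle f\rangle_j\langle U\rangle_j=o(V_2)$, by
Cauchy--Schwarz, \eqref{squares} and $\int U^2\rho\sim V_2$. We have
$|K(z,w)|^2\le\rho(z)\rho(w)$ and $\int|K(z,w)|^2dw\le\rho(z)$. So
Lemma~\ref{l:cluster} with $m=2$ gives
\[
D_2^2\le V_2\iint U(z,w)^2\rho(z)\rho(w)=o(V_2^2).
\]
For $D_3$, integrate over $v$ first, and use
$|h_l(z,w)|^2\le(l+1)^2(|z|^{2l}+|w|^{2l})$. This gives
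\[
D_3\le\frac2{n^2\eta}\sum_{j+l\le M-3}\beta_j(l+1)\omega_{l+1}
\frac{\omega_{N-3-j-l}}{N-3-j-l}
\le\frac{C\nu^{N-2}}{n^2\eta^4M}\le\frac{CV_2}{n\eta^2}=o(V_2).\qedhere
\]
\end{proof}

\section{Proofs of the Limit Laws}\label{s:law}
By Section~\ref{s:small} and a subsequence argument, we may assume
$t\to\infty$. Write $y_v=x_n+v/x_n$, and let $Z_v$ and $L_v$ be the truncations
at $y_v$. Put $v_j=x_n(x(\lambda_j)-x_n)$.

The heights have intensity $\sqrt n\,e^{x/\sqrt n}\,\Prob(H>x)\,dx$, and
$\sqrt n\,\varphi(x_n)=\log n$. So the intensity of the $v_j$ tends to $e^{-v}$
locally uniformly and is at most $Ce^{-v}$ for $v\ge0$. By Kostlan's theorem,
the $v_j$ converge to a Poisson process of intensity $e^{-v}dv$. In particular,
$Z=Z_v$ and $L=L_v$ on an event whose probability tends to $\exp(-e^{-v})$.

Suppose that $\alpha>1$. For $x(z)\ge x_n$, the untruncated function $U$
satisfies
\[
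U(z)\le\frac{e^{tx(z)}}n\sum_{j\le k}e^{j^2/2n-jx_n/\sqrt n}
\le\frac{Ce^{tx(z)}}{\sqrt n\,x_n}.
\]
Each subset counted in $\mu-\E Z_v$ contains a point above height $y_v$. So
Hadamard's inequality gives the first of the following bounds, for $v\ge0$; the
second is direct:
\begin{equation}\label{tail}
0\le\mu-\E Z_v\le Cb_ne^{-cv},\qquad
0\le\E L-\E L_v\le C\alpha_nb_ne^{-cv}.
\end{equation}

For bounded $v$ and $t\le3\log^2n$, formulas \eqref{gauss} and \eqref{V} and
Lemma~\ref{l:weights}(3) give, at level $y_v$,
\begin{align}
V_2&\sim\frac{\alpha_n}{2-\alpha_n}\,b_n^2\,e^{2v/\alpha_n-v}
&&\text{if }\alpha<2,\label{Vst}\\
\E Z_v\le\beta_M\sim\E L_v&\sim\frac{\alpha_n}{1-\alpha_n}\,b_n\,
e^{v/\alpha_n-v}&&\text{if }\alpha<1.\label{Est}
\end{align}

\subsection{The Gaussian Phase}
Let $\alpha\ge2$ and fix $v\ge0$. Theorem~\ref{t:mom} gives
$\Var Z\sim e^{2t^2}/(8t^3\sqrt n)$. Since $(2t-x_n)_+=o(x_n)$, the ratio
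$\varphi/\Phi$ is $o(x_n)$ near $x_n-2t$. Hence \eqref{gauss} gives
$V_2\sim\sigma_n^2$ at level $y_v$, and
\[
\frac{\alpha_n^2b_n^2}{\sigma_n^2}\sim\frac{8t}{\log n}\,
\frac{\varphi(x_n-2t)}{\Phi(x_n-2t)}\longrightarrow0.
\]
The independent summands of $L_v$ are $O(\alpha_nb_n)$. So
$(L_v-\E L_v)/\sigma_n\Rightarrow\mathcal N(0,1)$ by Lindeberg's theorem. By
Proposition~\ref{p:bridge} and \eqref{tail}, both $Z_v-\mu$ and $L_v-\E L$
equal $L_v-\E L_v+o_\Prob(\sigma_n)$. Letting $v\to\infty$ proves part 1 of
Theorem~\ref{t:law}.

\subsection{The Stable Phase}
Let $0<\alpha<2$ and $d(v)=\E Z_v-\E L_v$. Proposition~\ref{p:bridge} and
\eqref{Vst} give $Z_v=L_v+d(v)+o_\Prob(b_n)$ for every fixed $v$. With
probability bounded below, $Z_v-L_v=Z_0-L_0$. Therefore $d(v)=d(0)+o(b_n)$, and
letting $v\to\infty$ gives
\[
Z=L+d(0)+o_\Prob(b_n).
\]
If $\alpha>1$, then $d(0)=\mu-\E L+o(b_n)$, by \eqref{tail} with $v\to\infty$.
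If $\alpha<1$, then $d(0)=o(b_n)$, by \eqref{Est} with $v\to-\infty$.

Now $L/b_n=\sum_je^{v_j/\alpha_n}$, and these summands converge to a Poisson
process of intensity $\alpha w^{-1-\alpha}dw$. By \eqref{Vst}, the limiting
variance of $L_v/b_n$ tends to zero as $v\to-\infty$. Hence $(L-\E L_0)/b_n$
converges to the stable law with compensator $\mathbf 1_{w\le1}$. Finally,
$\E L_0/b_n\to\int_0^1\alpha w^{-\alpha}dw$ if $\alpha<1$, and
$(\E L-\E L_0)/b_n\to\int_1^\infty\alpha w^{-\alpha}dw$ if $\alpha>1$. This
proves part 2.

\subsection{The Gumbel Phase}\label{s:gumbel}
Let $\alpha=0$. The Poisson limit and \eqref{Est} show that
$\sum_j|\lambda_j/\lambda_n|^{2k}\to1$ in probability when $t\le3\log^2n$. By
monotonicity, this holds for larger $k$ too. Since $v_n$ has a Gumbel limit, it
suffices to prove $Z/L\to1$.

\emph{Case 1: $t\le3\log^2n$.} Fix $J,\varepsilon>0$. By
Proposition~\ref{p:bridge}, \eqref{Vst} and \eqref{Est}, uniformly in
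$|v|\le J$,
\[
\Prob\big(|Z_v-L_v|>\varepsilon b_ne^{v/\alpha_n}\big)=o(\alpha_n).
\]
Take a union bound over $v\in\alpha_n\mathbb Z\cap[-J,J]$. At the first grid
point $v$ above $v_n$, we have $Z=Z_v$ and $L=L_v\ge b_ne^{v/\alpha_n-1}$.
Since $v_n$ is tight, $Z/L\to1$.

\emph{Case 2: $t>3\log^2n$.} Put $k_1=\lceil\sqrt n\log^2n\rceil$, and write
$k=ak_1+k_2$ with $k_1\le k_2<2k_1$. Let $T'$ be $T$ without its last row and
column. With probability arbitrarily close to one, some point $v$ of a fixed
finite grid of mesh $\varepsilon$ satisfies $v_{n-1}\le v\le v_n-\varepsilon$.
Then \eqref{Est} and Markov's inequality give, for $l=k_1,k_2$ and up to an
event of vanishing probability,
\[
\|T'^l\|^2\le n^2e^{-\varepsilon\log^{3/2}n}|\lambda_n|^{2l}.
\]
By submultiplicativity, $\|T'^l\|=o_\Prob(|\lambda_n|^l)$ also for $l=k$. The
last column of $T^l$ is $((\lambda_n^l-T'^l)w,\lambda_n^l)$, for a vector $w$
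that does not depend on $l$. Hence
$\|T^l\|^2=(1+o_\Prob(1))(1+\|w\|^2)|\lambda_n|^{2l}$ for both $l=k_1$ and
$l=k$. The claim at $k$ thus follows from Case 1 at $k_1$. This completes the
proof of Theorem~\ref{t:law}.

\subsection{Proof of Corollary~\ref{c:lln}}
Note that $x_n=\sqrt{\log n}+o(1)$. We may assume $\alpha_n\to\alpha$. If
$\alpha\ge2$, then $R^{(2)}\to0$.

If $0<\alpha<2$, then $b_n/\mu\sim t^2\varphi(x_n-t)/x_n^3\to0$. So
$Z/\mu=a_n/\mu+o_\Prob(1)$, which settles the case $\alpha\ne1$. For
$\alpha=1$, observe that $\beta_M-\E Z^{[y]}$ is an integral of
$u(S)(\prod_{z\in S}\rho(z)-\rho(S))\ge0$, and so increases with $y$. At
$y=\infty$ it is $o(\mu)$, by \eqref{mean} and Lemma~\ref{l:weights}(3). The
same lemma and \eqref{gauss} at $y=x_n$ give $a_n/\mu=\Phi(x_n-t)+o(1)$.

If $\alpha=0$, then $Z\le e^{2tx_n}$ with probability tending to one. On the
other hand, $\mu\ge n^{-1}e^{3tx_n}\Prob(H>3x_n)\ge n^{-6}e^{3tx_n}$, and
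$tx_n\gg\log n$. \qed

\section{Proof of Universality}\label{s:univ}
Let $n^c\le k\le3\sqrt n\log^2n$ and $|y-x_n|\le1$. Define $\omega_l$ at level
$y$, and put $\nu=\omega_M^{1/M}$. Then $\nu\to1$ and $\omega_l\le\nu^l$ for
$l\le M$. Let $\mathcal E_y$ be the event that no eigenvalue has height above
$y$. For a scale $\sigma>0$, put
\[
\xi=\sqrt{k/n},\qquad\delta=\sqrt k/n,\qquad
\gamma=\delta\max(1,\omega_M/\sigma).
\]

\begin{proposition}\label{p:comp}
Let $r\in\{3,4\}$. Suppose that the moments of $x$ of order less than $r$ are
those of a standard complex Gaussian, and that $k\gamma^{r-2}\le n^{-c}$.
Suppose also that either
\begin{itemize}
\item[(i)] $t=O(x_n)$, and $F_0=(Z-a)/\sigma$ is tight for Gaussian entries,
where $a=a(n)$ is deterministic; or
\item[(ii)] $\omega_M\le n^{o(1)}\sigma$, and $F_0$ is $Z/\sigma$ or
$\tr W^M/\sqrt{M\sigma}$.
\end{itemize}
Then, for every smooth $g:\mathbb C\to[0,1]$ with bounded derivatives,
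\[
\E g(F_0)\ge\E^{\mathrm{Gin}}[g(F_0);\mathcal E_y]-o(1).
\]
In case (ii), the error is $O(n^{-c'})$ for some $c'>0$.
\end{proposition}
The hypotheses imply $\gamma\le k^{-1/2}$ and $\omega_M/\sigma\le n$.

\subsection{A Family That Controls Its Own Derivatives}
Let $m_0$ be a large even integer, depending on $c$, and put
$\varepsilon=1/m_0$. Write $A\lesssim A'$ for
$A\le C_\varepsilon n^{C_0\varepsilon}A'$, where $C_0$ is an absolute constant.
Consider the formal series $\cR=(I-\zeta W)^{-1}=I+B$. A \emph{word of type
$(m,j)$}, with $j\le k$, is a coefficient
$[\zeta^j]B_{c_1d_1}\cdots B_{c_md_m}$. Give it the weight
\[
w_{m,j}=\Lambda_{m,j}\,\nu^{j/2}k^{-1/2}\xi^m,\qquad
\Lambda_{m,j}=n^{\varepsilon+6\varepsilon^2m^2+\min(1,\,\varepsilon(k-j))}.
\]
Let $\cQ$ consist of all words with $1\le m\le m_0$, divided by their weights.
In case (i), add the tensors
\[
F_m=\frac{\nabla^mZ}{\sigma\,(n^{10\varepsilon}\sqrt k)^m},
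\qquad1\le m\le m_0/2,
\]
where $\nabla$ is the gradient in $X\in\mathbb R^{2n^2}$. Let
$\cK=\{X:\|Q(X)\|\le2\text{ for all }Q\in\cQ\}$. For an entry $e=(a,b)$, let
$\partial_e^i$ denote any derivative of order $i$ in $X_e$ and $\bar X_e$. For
a set $\cV$ of indices, put $\delta_e=\delta$ if $a\ne b$ and $a,b\notin\cV$,
and $\delta_e=n^{-1/2}$ otherwise.

\begin{lemma}\label{l:det}
Let $Q\in\cQ\cup\{F_0\}$. Let $\cV$ be a set of bounded size, containing the
indices of $Q$ if $Q$ is a word. On $\cK$, for $1\le i\le4$,
\[
\|\partial_e^iQ\|\lesssim k^{-1/2},\qquad
\|\partial_e^iQ\|\lesssim\max(\gamma,\delta_e)\,\delta_e^{i-1}
\ \text{ if }e\notin\cV^2,\qquad
\sum_e\|\partial_eQ\|^2\lesssim k.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: longer words.} We claim that all words with $0\le m\le m_0+4$ are
bounded by $2w_{m,j}$. For $m=0$, this holds since $\Lambda_{0,0}\ge n$. For
$m>m_0$, split the product into parts of lengths $m',m''\in[m_0/2,m_0]$, and
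bound their convolution term by term. The result, divided by $w_{m,j}$, is at
most
\[
C\sqrt k\,n^{2+\varepsilon-12\varepsilon^2m'm''}
\le C\sqrt k\,n^{\varepsilon-1}\longrightarrow0.
\]

\emph{Step 2: derivatives of words.} Words are holomorphic in $X$, and
\[
\partial_{X_{ab}}^iB_{cd}=i!\,(\zeta/\sqrt n)^i\,
\cR_{ca}\cR_{ba}^{i-1}\cR_{bd}.
\]
So $\partial_e^i$ turns a word of type $(m,j)$ into $n^{-i/2}$ times a bounded
number of words of types $(m+i-s,j-i)$. Here $s$ counts the factors $\cR$
replaced by $I$. We have $s=0$ if $a\ne b$ and $a,b\notin\cV$; $s\le i$ if
$e\notin\cV^2$; and $s\le2i$ always. Since
$\Lambda_{m+i,j-i}\lesssim\Lambda_{m,j}$, the normalized derivative is
$\lesssim\delta^i\xi^{-s}$. As $\delta/\xi=n^{-1/2}$ and
$\delta/\xi^2=k^{-1/2}$, all three claims follow for words.

\emph{Step 3: the functions $F_m$.} The tensor $\nabla^m\partial_e^iW^k$ is a
bounded sum of terms of the form $n^{-(m+i)/2}[\zeta^{k-m-i}]$ of a product of
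$m+i+1$ entries of $\cR$, with $2m+2$ free indices. If every $\cR$ is replaced
by $B$, then Step 1 bounds the norm of such a term by
\[
Cn^{7\varepsilon(m+i+1)}\sqrt{n\omega_M}\,k^{m/2}\delta^i .
\]
Using $I$ instead of $B$ in a factor with a free index multiplies this bound by
$1/(\xi\sqrt n)\le1$. For $i\ge1$, at most $i-1$ factors have no free index,
and they equal $\cR_{ba}$. In those, $I$ can occur only if $a=b$, and it costs
$1/\xi$. Leibniz's rule applied to $Z=n^{-1}\langle W^k,W^k\rangle$ now gives
\[
\|\partial_e^iF_m\|\lesssim\gamma\,\delta_e^{i-1}\quad(0\le m\le m_0/2),
\qquad
\|F_{m_0/2+1}\|\lesssim n^{-3/2}\omega_M/\sigma\le1,
\]
with $F_{m_0/2+1}$ defined by the same formula as the other $F_m$. The first
bound also holds for the normalized trace, since
$\partial_{X_{ab}}^i\tr W^M=(i-1)!\,Mn^{-i/2}[\zeta^{M-i}]\cR_{ba}^i$. In case
(i), $\sum_e\|\partial_eF_m\|^2\lesssim k\|F_{m+1}\|^2\lesssim k$. In case
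(ii), $\sum_e|\partial_eF_0|^2\lesssim n^2\gamma^2\lesssim k$.
\end{proof}

\subsection{Gaussian Bounds on the Family}
\begin{lemma}\label{l:good}
For Gaussian entries, the probability that $\mathcal E_y$ holds and
$\max_{Q\in\cQ}\|Q\|>n^{-\varepsilon/4}$ is $o(1)$. In case (ii), it is
$O(n^{-c'})$.
\end{lemma}
\begin{proof}
\emph{Step 1: tensor powers.} For fixed $m\ge1$ and $1\le j\le k$, we claim
that
\begin{equation}\label{tensor}
\E\big[\|[\zeta^j]B^{\otimes m}\|^2;\mathcal E_y\big]
\le n^{o(1)}\nu^j\frac{(nk)^m}k,\qquad
\E\big[|\tr W^j|^2;\mathcal E_y\big]\le\frac{Cn\nu^j}j.
\end{equation}
The second bound follows from \eqref{omega}, because the truncated sum of the
$\lambda_i^j$ has mean zero and variance at most $\int|z|^{2j}\rho$.

For the first bound, expanding $B=\cR-I$ reduces us to $\cR^{\otimes m}$. In
the Schur basis,
$\cR_{ab}=\sum_ST_S\zeta^{|S|-1}\prod_{z\in S}(1-\zeta z)^{-1}$. Apply the
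proof of Lemma~\ref{l:wick} with $\mathcal N\le\prod_zr_z!$, and then
Hadamard's inequality. A point lying in $s$ of the $m$ paths carries the factor
$(1-\zeta z)^{-s}$. So the expectation is at most
\[
n^m[\zeta^{j+m}]\exp\Big(\sum_{s=1}^m\binom ms s!\sum_{l=1}^M
\binom{l+s-2}{s-1}^2\frac{n^{1-s}\omega_l}l\,\zeta^{l+s-1}\Big).
\]
Replace $\zeta$ by $\zeta/\nu$. The exponential of the $s=1$ part is dominated
by $(1-\zeta)^{-m}$, whose relevant coefficients are $O(k^{m-1})$. For $s\ge2$,
the coefficients in the exponent are at most
$C(l^2/n)^{s-1}\omega_l\nu^{-l}/l$. Those with $l\le M/2$ have a bounded sum.
This is immediate for bounded $t$, and follows from Lemma~\ref{l:weights} with
$q=1$ when $t\to\infty$. Those with $l>M/2$ sum to $n^{o(1)}$, and at most two
of them can occur in a monomial of degree at most $k+m$. This proves
\eqref{tensor}.

\emph{Step 2: contractions.} For a series $P$, put
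$\|P\|_*^2=\sum_{l\le k}\nu^{-l}\|[\zeta^l]P\|^2$. In this step, all bounds are
understood up to an arbitrarily small fixed power of $n$. They hold on
$\mathcal E_y$, outside a conjugation invariant event of probability
$O(n^{-c'})$. For $m\le m_0$, Markov's inequality gives
$\|B^{\otimes m}\|_*\le(nk)^{m/2}$ and $\|\tr B\|_*\le\sqrt n$. It also gives,
for $P=B^{\otimes m}$,
\begin{equation}\label{contr}
\|[\zeta^j]P\|\le n^{\min(1,\varepsilon(k-j))}\,\nu^{j/2}(nk)^{m/2}k^{-1/2},
\qquad j\le k.
\end{equation}
Here we use \eqref{tensor} for each $j\ge k-m_0$, and the bound on
$\|P\|_*$ for the other $j$.

We show that \eqref{contr} persists if some row indices of $B^{\otimes m}$ are
contracted with column indices. The result is a tensor product of some
$B^{\otimes m'}$ with at least one further factor. Each further factor is $B^a$
with $a\ge2$, or $\tr B^a$ with $a\ge1$. Since
$[\zeta^l]B^a=\binom{l-1}{a-1}W^l$ and $k\le n^{1/2+o(1)}$, each further factor
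has $\|\cdot\|_*\le(nk)^{a/2}k^{-1/2}$. Apply Young's convolution inequality,
with weighted $\ell^2$ norms on $B^{\otimes m'}$ and on one further factor, and
weighted $\ell^1$ norms on the rest. Each $\ell^1$ norm is at most
$\sqrt k\,\|\cdot\|_*$, so \eqref{contr} follows.

\emph{Step 3: entries.} Conjugate $W$ by an independent Haar unitary, which
preserves its law. Consider the $2p$th moment, over the unitary, of an entry of
$[\zeta^j]B^{\otimes m}$. By the Weingarten formula~\cite{CS}, it is a sum of
boundedly many complete contractions of $p$ copies of this tensor and $p$
copies of its adjoint, with coefficients $O(n^{-2pm})$. After performing the
contractions within each copy, Cauchy--Schwarz bounds a complete contraction by
the product of the norms. So the $L^{2p}$ norm of the entry is at most
$Cn^{-m}$ times the bound in \eqref{contr}. Taking $p$ large and a union bound
proves the lemma for words.

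\emph{Step 4: the tensors $F_m$ in case (i).} Let $X'$ be an independent copy
of $X$. The process $\mathcal Z(\vartheta)=Z(X\cos\vartheta+X'\sin\vartheta)$
is stationary. By the Hermite expansion,
$\E\mathcal Z(0)\mathcal Z(\vartheta)=\sum_{j\le2k}c_j\cos^j\vartheta$, with
$c_j\ge0$ and $\sum_jc_j=\E Z^2$. Theorem~\ref{t:mom} and $t=O(x_n)$ give
$\E Z^2\le n^C\sigma^2$. Hence
$\E|\mathcal Z^{(l)}(\vartheta)|^2\le C_lk^ln^C\sigma^2$.

Put $\vartheta_0=n^{-\varepsilon}k^{-1/2}$ and fix a large $l>m_0$. At the
points $0,\vartheta_0,\dots,l\vartheta_0$, the Taylor polynomial of
$\mathcal Z$ of degree $l$ has error $o_\Prob(\sigma)$. At the same points,
$(\mathcal Z-a)/\sigma$ is tight. Inverting a Vandermonde matrix shows that
$\vartheta_0^m\mathcal Z^{(m)}(0)/\sigma$ is tight for $1\le m\le l$.

Given $X$, the variable $\mathcal Z^{(m)}(0)$ is a polynomial of degree $m$ in
$X'$ with leading part $\langle\nabla^mZ,X'^{\otimes m}\rangle$. Its
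conditional $L^2$ norm is therefore at least $c\|\nabla^mZ\|$. By Gaussian
hypercontractivity and the Paley--Zygmund inequality, its modulus is at least
half this norm with conditional probability bounded below. So
$\vartheta_0^m\|\nabla^mZ\|/\sigma=n^{9\varepsilon m}\|F_m\|$ is tight.
\end{proof}

\subsection{Proof of Proposition~\ref{p:comp}}
Fix an integer $p\ge3$ with $|\cQ|\le n^{\varepsilon p/4}$. Let $\chi$ be a
smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to
$0$ on $[1,\infty)$. Put
\[
G=\sum_{Q\in\cQ}\|Q\|^{2p},\qquad\Theta=g(F_0)\chi(G).
\]
We have $\Theta\le g(F_0)$. By Lemma~\ref{l:good}, it suffices to show that
$\E\Theta-\E^{\mathrm{Gin}}\Theta=O(n^{-c'})$.

Interpolate by drawing each entry from the law of $x$ with probability
$s\in[0,1]$, and from the Gaussian law otherwise. The derivative of $\E\Theta$
in $s$ is the sum over $e$ of the effect of switching the law of entry $e$.
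Expand in that entry around zero. The terms of order less than $r$ cancel. By
Lemma~\ref{l:det}, $|\partial_e^r\Theta|\le n^C$ everywhere, so entries larger
than $n^\varepsilon$ contribute $O(n^{-1})$. Write $X^{e,z}$ for $X$ with entry
$e$ set to $z$. It remains to prove that, whenever
$\max_e|X_e|\le n^\varepsilon$,
\begin{equation}\label{goal}
\sum_e\sup_{|z|\le n^\varepsilon}|\partial_e^r\Theta(X^{e,z})|
\lesssim k\gamma^{r-2}+k^{-1/2}.
\end{equation}

Suppose the left side is nonzero. Then $G\le1$ at some $X^{e,z}$. Within $\cK$,
moving one entry by $2n^\varepsilon$ changes each $Q$ by $\lesssim k^{-1/2}$,
hence by at most $n^{-\varepsilon}$. By continuity, $X$ and all the $X^{e,z}$
lie in $\cK$. Moreover,
$\|Q(X^{e,z})\|\le\pi_Q:=\|Q(X)\|+n^{-\varepsilon}$ and
$\sum_Q\pi_Q^{2p}\le C$. H\"older's inequality gives
$\sum_Q\pi_Q^{2p-4}\lesssim1$.

By the chain rule, $|\partial_e^r\Theta(X^{e,z})|$ is bounded by a weighted sum
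of products
\[
\prod_l\|\partial_e^{i_l}Q_l(X^{e,z})\|,\qquad
Q_l\in\cQ\cup\{F_0\},\quad i_l\ge1,\quad\sum_li_l=r.
\]
The weights are products of factors $\pi_Q^{2p-4}$. They do not depend on $e$
or $z$, and their total is $\lesssim1$.

Fix one such product, and let $\cV$ collect the indices of its words. The
entries $e\in\cV^2$ contribute $\lesssim k^{-1/2}$. For the other entries, put
\[
p_e=\delta_e+\sum_l\|\partial_eQ_l(X)\|,\qquad
\gamma_e=\max(\gamma,\delta_e).
\]
Lemma~\ref{l:det} gives $p_e\lesssim\gamma_e$ and $\sum_ep_e^2\lesssim k$. At
$X^{e,z}$, derivatives of order $i\ge2$ are $\lesssim\gamma_ep_e^{i-1}$, and
hence first derivatives are $\lesssim p_e$. Since $r\ge3$, the product contains
at least two factors $p_e$, so it is $\lesssim\gamma_e^{r-2}p_e^2$. The entries
with $\gamma_e=\gamma$ contribute $\lesssim k\gamma^{r-2}$. The remaining
$O(n)$ entries contribute $\lesssim n^{1-r/2}$. This proves \eqref{goal}. \qed

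\subsection{Completion of Theorem~\ref{t:univ}}
We may assume $\alpha_n\to\alpha$.

\noindent\textbf{The Gaussian and stable phases.} Take $y=x_n+1$, so that
$\Prob^{\mathrm{Gin}}(\mathcal E_y)\to1$. Take $(a,\sigma)=(\mu,\sigma_n)$ if
$\alpha\ge2$, and $(a,\sigma)=(a_n,b_n)$ if $0<\alpha<2$. By \eqref{gauss} and
Theorem~\ref{t:mom}, we have $k\gamma\le n^{o(1)}e^{-t^2/2}$ in the first case.
In the second, $\omega_M/b_n\le n^{1/8+o(1)}$, so $k\gamma\le n^{-1/8+o(1)}$.
Thus Proposition~\ref{p:comp}(i) applies with $r=3$ when
$k\ge c\sqrt{n\log n}$. When the third moments vanish and $k\ge n^c$, it
applies with $r=4$, since $k\gamma^2\le n^{o(1)}/k$. Using both $g$ and $1-g$
gives the limit laws.

\noindent\textbf{The Gumbel phase with $t\le3\log^2n$.} Choose a smooth $g\ge0$
supported in $[\frac12,2]$ with $\sum_{i\in\mathbb Z}g(2^{-i}w)=1$ for $w>0$.
Let $\sigma=2^ib_n$, where $i\alpha_n\log2$ ranges over a fixed bounded
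interval. There are $O(\log^2n)$ such $i$. For each of them, define $y$ by
$e^{ty}=4M\sigma$. Then $|y-x_n|\le1$ and $\omega_M=n^{o(1)}\sigma$, so
Proposition~\ref{p:comp}(ii) applies with $r=3$.

For Gaussian entries, $Z\ge|\lambda_n|^{2k}/(2M)$ with probability tending to
one. On this event, $g(Z/\sigma)\ne0$ implies $\mathcal E_y$. Summing over $i$
shows that, for each bounded open interval $J$, the lower limit of
$\Prob(\alpha_n\log(Z/b_n)\in J)$ is at least the Gumbel measure of $J$. This
implies convergence in law.

If also $t\ge\log^2n$, the same argument applies to $|\tr W^M|^2/M$ in place of
$Z$. Indeed, for Gaussian entries, the gap $v_n-v_{n-1}$ gives
$|\tr W^M|=(1+o_\Prob(1))|\lambda_n|^M$.

\noindent\textbf{Larger powers.} With $k_1,k_2$ as in
Section~\ref{s:gumbel},
\[
\big|n^{-1}\tr W^{k_1+1}\big|^{1/(k_1+1)}\le|\lambda_n|\le\|W^k\|^{1/k}
\le\max_{i=1,2}\|W^{k_i}\|^{1/k_i}.
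\]
Apply the increasing map $w\mapsto x_n(x(w)-x_n)$. Factors $n^{O(1)}$ inside
the roots then contribute $o(1)$. The leftmost variable is at most each of the
two on the right, and all three have the same Gumbel limit. So their
differences tend to zero in probability, and the middle terms have that limit
too. For $|\lambda_n|$, this recovers the Gumbel law of \cite{CEX}.

\noindent\textbf{Self-averaging.} For $t\ge x_n/4$, part 3 follows from part 1
and the proof of Corollary~\ref{c:lln}. For $t<x_n/4$, use
Proposition~\ref{p:comp}(i) with $r=3$, $y=x_n+1$, $a=\mu$ and
$\sigma=n^{-1/10}\mu$. Gaussian tightness follows from Theorem~\ref{t:mom}, and
$k\gamma\le n^{-3/20+o(1)}$. Hence $(Z-\mu)/\sigma$ is tight for the entries
$x$ as well, and $Z/\mu\to1$. \qed

\end{document}
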